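\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Exact separation for Information-Plus-Noise type matrices with finite variance\\ The critical moment of a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_N=(\sigma X_N/\sqrt N+A_N)(\sigma X_N/\sqrt N+A_N)^*$, where $A_N$ is a nonrandom $n\times N$ matrix, $X_N$ has independent standardized entries and $n/N\to c\in]0,1]$. Under a fourth moment condition, Capitaine proved that corresponding gaps split the spectra of $M_N$ and of $A_NA_N^*$ in the same way. We show that this holds under a second moment condition, provided the large entries of the noise are added to $A_N$. For i.i.d.\ entries and bounded $A_N$, we then determine when this correction is unnecessary. For each $p\in[2,4]$, exact separation holds in probability on a given gap for all noises with a finite $p$-th moment if and only if the gap of $A_N$ withstands the random deletion of $o(N^{2-p/2})$ rows or columns. For doubling tails with a moment of order larger than two, we obtain a necessary and sufficient condition for each individual law. The number of moments required depends on the singular vectors of $A_N$ and can be any number in $[2,4]$, even for a gap between two components of the bulk.
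\end{abstract}

\section{Introduction}

Fix $\sigma>0$, integers $n=n(N)\le N$ and nonrandom $n\times N$ matrices $A_N$, which we call the signal. Let $(X_{ij})_{i,j\ge1}$ be independent complex random variables that are standardized: $\E X_{ij}=0$ and $\E|X_{ij}|^2=1$. With $X_N=(X_{ij})_{i\le n,j\le N}$, the Information-Plus-Noise model is
\[
Y_N=\sigma\frac{X_N}{\sqrt N}+A_N,\qquad M_N=Y_NY_N^*.
\]
For a Hermitian matrix $T$, we write $\lambda_1(T)\ge\lambda_2(T)\ge\cdots$ for its eigenvalues and $\mu_T$ for their empirical measure. Eigenvalues with indices $0$ and $n+1$ of an $n\times n$ matrix are read as $+\infty$ and $-\infty$. For a rectangular matrix $C$ and $y\in\R$, we set
\[
\NN(C,y)=\#\{i:\ \lambda_i(CC^*)>y\}.
\]
The Stieltjes transform of a measure $\tau$ is $g_\tau(z)=\int(z-t)^{-1}d\tau(t)$. The following assumptions are in force throughout.
\begin{itemize}
\item[(H1)] The family $(|X_{ij}|^2)$ is uniformly integrable. This is automatic for identically distributed entries.
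\item[(H2)] $c_N=n/N\to c\in]0,1]$, and $\mu_{A_NA_N^*}$ converges weakly to a compactly supported probability measure $\nu$.
\end{itemize}
Dozier and Silverstein \cite{DS1,DS2} identified and studied the limit $\mu=\mu_{\sigma,\nu,c}$ of $\mu_{M_N}$. Define
\begin{align*}
\omega(x)&=x(1-\sigma^2cg_\mu(x))^2-\sigma^2(1-c)(1-\sigma^2cg_\mu(x)),\\
\Phi(y)&=y(1+\sigma^2cg_\nu(y))^2+\sigma^2(1-c)(1+\sigma^2cg_\nu(y)).
\end{align*}
We use two facts about $\mu$, from \cite[Theorem 1.3 and Section 2.1]{Cap}. First, $\omega$ is an increasing analytic diffeomorphism, with inverse $\Phi$, from $\R\setminus\supp\mu$ onto
\[
\mathcal E=\{y\notin\supp\nu:\ \Phi'(y)>0,\ 1+\sigma^2cg_\nu(y)>0\}.
\]
Second, for every $x>0$ outside $\supp\mu$,
\begin{equation}\label{sub}
1-\sigma^2cg_\mu(x)>0,\qquad g_\mu(x)=(1-\sigma^2cg_\mu(x))\,g_\nu(\omega(x)).
\end{equation}

Loubaton and Vallet \cite{LV} proved exact separation for Gaussian noise. The non-Gaussian theory relies on a fourth moment condition: there are constants $\kappa,t_0,n_0$ and a random variable $\chi$ with $\E|\chi|^4<\infty$ such that
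\begin{equation}\label{four}
\frac1{n_1n_2}\sum_{i\le n_1,\,j\le n_2}\PP(|X_{ij}|>t)\le\kappa\,\PP(|\chi|>t)\qquad(t>t_0,\ n_1,n_2>n_0).
\end{equation}
Building on a theorem of Bai and Silverstein \cite{BS}, Capitaine obtained the following result.

\begin{theorem}[\cite{Cap}]\label{old}
Assume \eqref{four}, $\sup_N\|A_N\|<\infty$ and $\nu\ne\delta_0$. Let $[a,b]\subset]0,\infty[\,\setminus\supp\mu$ satisfy Assumption 7 of \cite[Theorem 1.1]{Cap}, and suppose $\omega(b)>0$ if $c<1$. Then, for large $N$, a neighbourhood of $[\omega(a),\omega(b)]$ contains no eigenvalue of $A_NA_N^*$, and with $i_N=\NN(A_N,\omega(b))$,
\[
\PP\big[\text{for all large }N,\ \lambda_{i_N+1}(M_N)<a\text{ and }\lambda_{i_N}(M_N)>b\big]=1.
\]
\end{theorem}

The restriction $\omega(b)>0$ and the part of Assumption 7 that concerns the removal of one column of $A_N$ were lifted in \cite{Cap2}, for entries with independent real and imaginary parts. Correlated noise is treated in \cite{BHSZ1,BHSZ2,ZZXS}. To our knowledge, all these results require four moments. For $A_N=0$, a fourth moment condition is necessary to the right of the spectrum \cite{BSY,Sil}, whereas Tikhomirov \cite{Tik} showed that two moments suffice to its left. In this paper we determine what an arbitrary gap of an arbitrary signal requires.

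Call $X_{ij}$ \emph{large} if $|X_{ij}|>K_N:=\sqrt N/(\log N)^3$. Define the $n\times N$ matrix $B_N$ by
\[
(B_N)_{ij}=\frac{\sigma}{\sqrt N}\begin{cases}X_{ij}&\text{if $X_{ij}$ is large,}\\ \bar x_{ij}:=\E\big[X_{ij}\,\big|\,|X_{ij}|\le K_N\big]&\text{otherwise.}\end{cases}
\]
Thus $A_N+B_N$ is the conditional expectation of $Y_N$ given the positions and values of the large entries. Our first result says that exact separation always holds with respect to this matrix. It needs no bound on $\|A_N\|$, and it allows eigenvalues inside the interval.

\begin{theorem}\label{eff}
Assume only (H1) and (H2). Let $0<a<b$ with $[a,b]\cap\supp\mu=\emptyset$.
\begin{itemize}
\item[A)] Almost surely, for all large $N$,
\begin{equation}\label{two}
\NN(Y_N,b)\le\NN(A_N+B_N,\omega(a)),\qquad \NN(A_N+B_N,\omega(b))\le\NN(Y_N,a).
\end{equation}
\item[B)] If \eqref{four} holds, then $\|B_N\|\to0$ almost surely, and A) remains true with $A_N$ in place of $A_N+B_N$.
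\end{itemize}
\end{theorem}

Part B), applied to two short intervals on either side of $[a,b]$, gives the conclusion of Theorem \ref{old}. If $\omega(b)\le0$, which is the case left open in \cite[Remark 1.2]{Cap}, the second inequality in \eqref{two} yields $\liminf_N\lambda_n(M_N)\ge b$ almost surely, without \eqref{four}.

We now ask when $B_N$ can be left out. For the rest of the introduction, the $X_{ij}$ are i.i.d.\ copies of a standardized variable $\xi$, and $\sup_N\|A_N\|<\infty$. A \emph{gap} is a nonempty open interval $U\subset]0,\infty[\,\setminus\supp\mu$ such that $\omega(U)$ contains no eigenvalue of $A_NA_N^*$ for large $N$. Let $i_N$ be the value of $\NN(A_N,\cdot)$ on $\omega(U)$, and let $\Omega=\omega(U)\cap]0,\infty[$. We say that \emph{exact separation holds on $U$} if
\[
\PP\big[\lambda_{i_N+1}(M_N)<a\text{ and }\lambda_{i_N}(M_N)>b\big]\to1\quad\text{for every }[a,b]\subset U.
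\]

The answer involves the submatrices of $A_N$. Let $y\in\Omega$.
\begin{itemize}
\item A set $I$ of rows is \emph{critical at $y$} if the matrix $C$ obtained by deleting $I$ from $A_N$ has $\NN(C,y)>i_N-|I|$. In words, an eigenvalue below $y$ is lost.
\item A set $J$ of columns is \emph{critical at $y$} if the matrix $C$ obtained by deleting $J$ from $A_N$ has $\NN(C,y)<i_N$. In words, an eigenvalue above $y$ is lost.
\item A sequence of nonnegative integers $m_N=o(N)$ is \emph{admissible} if, for every $y\in\Omega$, a uniformly chosen set of $m_N$ rows is critical at $y$ with probability tending to zero, and the same holds for columns.
\item $\beta_{N,k}(y)$ is the largest number of pairwise disjoint sets, each consisting of $k$ rows or of $k$ columns, that are critical at $y$.
\end{itemize}
These notions do not involve the law of $\xi$. Here is our main result.

\begin{theorem}\label{main}
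Let $U$ be a gap.
\begin{itemize}
\item[A)] Let $2\le p\le4$. Exact separation holds on $U$ for every $\xi$ with $\E|\xi|^p<\infty$ if and only if every sequence $m_N=o(N^{2-p/2})$ is admissible.
\item[B)] For $2<p\le4$, this is also equivalent to
\[
\beta_{N,k}(y)=O\big(N^{k(p-2)/2}\big)\quad\text{for all }k\ge1,\ y\in\Omega.
\]
\item[C)] Fix $\xi$ and set $q_N(t)=N\,\PP(|\xi|>t\sqrt N)$.
\begin{enumerate}
\item If exact separation holds on $U$, then for every $y\in\Omega$ there is $L>0$ such that $\beta_{N,k}(y)q_N(L)^k\to0$ for all $k\ge1$.
\item If $\xi$ has a finite moment of order larger than two, and if $\beta_{N,k}(y)q_N(t)^k\to0$ for all $k\ge1$, $y\in\Omega$, $t>0$, then exact separation holds on $U$.
\end{enumerate}
In particular, suppose that $\xi$ has a finite moment of order larger than two and a doubling tail, that is, $\PP(|\xi|>t)=O(\PP(|\xi|>2t))$. Then exact separation holds on $U$ if and only if $\beta_{N,k}(y)q_N(1)^k\to0$ for all $k\ge1$ and $y\in\Omega$.
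\end{itemize}
\end{theorem}

Theorem \ref{main} singles out the gaps that can do with fewer than four moments. Set
\[
\mathcal W=\Big\{y\in]0,\infty[\,\setminus\supp\nu:\ -\frac{1-c}{cy}<g_\nu(y)<0\Big\}.
\]

\begin{corollary}\label{cor}
Let $U$ be a gap with $\Omega\neq\emptyset$.
\begin{enumerate}
\item Suppose that $\Omega\not\subset\mathcal W$ (which is always so if $c=1$), or that $A_N$ is diagonal. Then exact separation holds on $U$ if and only if $t^4\PP(|\xi|>t)\to0$ as $t\to\infty$.
\item Suppose that $\Omega\subset\mathcal W$, and let $p\in[2,4]$. There are unitary matrices $O_N,O_N'$ such that, for the signal $O_NA_NO_N'$ and every $\xi$, exact separation holds on $U$ if and only if $t^p\PP(|\xi|>t)\to0$.
\item Suppose that $\Omega\subset\mathcal W$. For almost every sequence of independent Haar unitary matrices $O_N,O_N'$, the signal $O_NA_NO_N'$ has the following property. For every $\xi$, exact separation holds on $U$, and even in the almost sure form of Theorem \ref{old}.
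\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{main} concerns convergence in probability. Part A) settles the question for every moment class. For a single law, the two conditions in C) need not coincide if the tail is not doubling, and we do not decide the cases in between. Section \ref{examples} shows that B) fails for $p=2$, and that the moment assumption in C)\,2 cannot be removed.
\end{remark}

The idea that large entries act as spikes goes back to \cite{BBP}. It is used for the top eigenvalues in \cite{Dia,Han}, and Han \cite{Han} conditions on the large entries as we do. Our proof of Theorem \ref{eff} rests on the spectral inclusion theorems of \cite{BBvH,BvH}. It combines them with the interpolation of \cite{AEKS}, which keeps the solution of the Dyson equation fixed, and with a Fock space factorization in the spirit of \cite{Leh}. The sufficiency part of Theorem \ref{main} uses results of Rebrova and Vershynin \cite{RV} and of Tropp \cite{Tro}. For the necessity part, the difficulty is that eigenvalues may jump over the gap in both directions and compensate each other. We exclude this by a stopping time argument.

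Section \ref{crit} studies critical sets. Theorem \ref{eff} is proved in Section \ref{seceff} and Theorem \ref{main} in Section \ref{secmain}. Section \ref{appl} contains the proof of Corollary \ref{cor} and some examples.

\section{Critical sets of rows and columns}\label{crit}

A \emph{line} is a row or a column, and ``w.h.p.'' means with probability tending to one. For a Hermitian matrix $T$, we denote by $T[I]$ the principal submatrix indexed by $I$, and by $n_\pm(T)$ the numbers of positive and negative eigenvalues. We set
\[
H(C)=\begin{pmatrix}0&C\\C^*&0\end{pmatrix},\qquad\text{so that}\quad n_+(H(C)-r)=\NN(C,r^2)\quad(r>0).
\]
The indices of $H(C)$ are identified with the lines of $C$. We often use Weyl's inequality: singular values are $1$-Lipschitz for the operator norm.

\subsection{Characterization in terms of the resolvent}

We recall the standard inertia formulas.

\begin{lemma}\label{inertia}
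Let $T$ be an invertible Hermitian $d\times d$ matrix and $V:\C^I\to\C^d$ a coordinate injection. Let $h$ be an invertible Hermitian matrix indexed by $I$, and put $\Gamma=h^{-1}+T^{-1}[I]$. Then
\begin{align}
n_+(T[I^c])&=n_+(T)+n_-(T^{-1}[I])-|I|,\label{in1}\\
n_+(T+VhV^*)&=n_+(T)+n_-(\Gamma)-n_-(h).\label{in2}
\end{align}
Moreover, $T+VhV^*$ is invertible if and only if $\Gamma$ is, and its inverse is then $T^{-1}-T^{-1}V\Gamma^{-1}V^*T^{-1}$.
\end{lemma}

\begin{proof}
For \eqref{in2} and the last assertion, take the Schur complement of each diagonal block of $\left(\begin{smallmatrix}T&V\\V^*&-h^{-1}\end{smallmatrix}\right)$. For \eqref{in1}, consider $\left(\begin{smallmatrix}T&V\\V^*&0\end{smallmatrix}\right)$. The Schur complement of $T$ is $-T^{-1}[I]$. The block $\left(\begin{smallmatrix}T[I]&1\\1&0\end{smallmatrix}\right)$ has $|I|$ eigenvalues of each sign, and its Schur complement is $T[I^c]$.
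\end{proof}

In the rest of this section $\sup_N\|A_N\|<\infty$ and $U$ is a gap. For $y\in\Omega$, set
\[
P(y)=(A_NA_N^*-y)^{-1},\qquad Q(y)=(A_N^*A_N-y)^{-1}.
\]
These matrices are bounded, and their derivatives $P^2$ and $Q^2$ are bounded below by a positive constant, uniformly in large $N$ and locally uniformly in $y$. We have
\begin{equation}\label{trace}
\Tr Q(y)=\Tr P(y)-(N-n)/y.
\end{equation}
By \eqref{in1}, for a set $I$ of rows and a set $J$ of columns,
\begin{equation}\label{char}
\begin{aligned}
I\text{ is critical at }y&\iff P(y)[I]\text{ has a negative eigenvalue},\\
J\text{ is critical at }y&\iff Q(y)[J]\text{ is not negative definite}.
\end{aligned}
\end{equation}
In particular, supersets of critical sets are critical. Note also that $\beta_{N,k}\le2N$.

\subsection{Admissible sequences and the numbers $\beta_{N,k}$}

We need the following case of \cite[Theorem 1.1]{Tro}. Let $F$ be a Hermitian $d\times d$ matrix with zero diagonal and columns $F_u$. If $\hat I$ contains each index independently with probability $\delta$, then
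\begin{equation}\label{tropp}
\E\|F[\hat I]\|\le C_0\Big(\log d\,\max_{u,v}|F_{uv}|+\sqrt{\delta\log d}\,\max_u\|F_u\|+\delta\|F\|\Big).
\end{equation}
Here and below, $C_0$ denotes a universal constant.

\begin{lemma}\label{count}
\begin{itemize}
\item[(i)] Let $1\le k\le m\le n$ and $\lambda=\frac12\beta_{N,k}(y)(m/eN)^k$. Either for rows or for columns, a uniform set of size $m$ is critical at $y$ with probability at least $\lambda/(1+\lambda)$. Consequently, if these probabilities tend to zero for $m=m_N$, then $\beta_{N,k}(y)(m_N/N)^k\to0$ for every fixed $k$.
\item[(ii)] Suppose that $m_N\le N^{1-\theta}$ for some $\theta\in]0,1[$, and that $\beta_{N,k}(y)(m_N/N)^k\to0$ for all $k\ge1$ and $y\in\Omega$. Then $(m_N)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There are at least $\beta_{N,k}(y)/2$ disjoint critical sets of size $k$ of the same kind. Let $S$ count those contained in the random set. Each is contained with probability at least $\binom mk/\binom Nk\ge(m/eN)^k$, and these events are pairwise negatively correlated. Hence $\E S\ge\lambda$ and $\E S^2\le\E S+(\E S)^2$, and the bound follows from the Cauchy--Schwarz inequality. For the last assertion, the case $1\le m_N<k$ is covered by $2N(k/N)^k\to0$.

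(ii) Fix $y\in\Omega$. For rows, take $y'<y$ in $\Omega$ and $T=P(y')$. For columns, take $y'>y$ in $\Omega$ and $T=-Q(y')$. Let $d$ be the size of $T$ and $I$ a uniform set of size $m_N$. By \eqref{char} and the lower bound on the derivatives, there is $\eps>0$ such that $T[I]$ has an eigenvalue at most $-3\eps$ whenever $I$ is critical at $y$.

Put $\eta=N^{-\theta/4}$, and let $F$ consist of the off-diagonal entries of $T$ of modulus at most $\eta$. The rows of $T$ have bounded Euclidean norms. So the rows of $T-F$ have $\ell^1$ norms $O(1/\eta)$, and $\|F\|=O(1/\eta)$. We can couple $I$ with a Bernoulli set $\hat I$ of density $2N^{1-\theta}/d$ so that $I\subset\hat I$ w.h.p. Then \eqref{tropp} gives $\|F[I]\|\to0$ in probability.

The graph joining $u\ne v$ when $|T_{uv}|>\eta$ has degrees $O(N^{\theta/2})$. The expected number of its connected sets of size $k_0$ that lie in $I$ is therefore $O(N^{1-k_0\theta/2})$. Fix $k_0>2/\theta$. Then w.h.p.\ $(T-F)[I]$ is block diagonal, with blocks of size less than $k_0$.

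Hence, outside an event of vanishing probability, if $I$ is critical at $y$ then one of these blocks has an eigenvalue at most $-2\eps$. Let $\mathcal G$ be the graph joining $u\ne v$ when $|T_{uv}|>\eps/(2k_0)$. Erasing the off-diagonal entries of the block that are not edges of $\mathcal G$ changes it by at most $\eps/2$ in norm, and splits it along $\mathcal G$-connected sets. Restoring the entries of $T$ on one such set costs at most $\eps/2$ again. So $I$ contains a $\mathcal G$-connected set $S$, with $|S|<k_0$, such that $T[S]$ has an eigenvalue at most $-\eps$. This set is critical at $y'$.

The degrees of $\mathcal G$ are bounded, so each index lies in a bounded number of connected sets of size $k$. Every connected critical set of size $k$ meets a maximal disjoint family of such sets. There are thus $O(\beta_{N,k}(y'))$ of them, and $I$ contains one with probability $O(\sum_{k<k_0}\beta_{N,k}(y')(m_N/N)^k)=o(1)$.
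\end{proof}

\section{Exact separation with respect to $A_N+B_N$}\label{seceff}

\subsection{Preliminary results}

Let $\Xi$ be a $d\times d$ sum of independent centered Hermitian matrices, each of norm at most $\varrho$. Put $\varsigma^2=\|\E\Xi^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $\Xi$. The Gaussian matrix with the same covariance can be written $\sum_kg_kF_k$, with $F_k$ Hermitian and $g_k$ independent standard real Gaussian variables. Let $\ell_k$ be the creation operators on the full Fock space, so that $\ell_k^*\ell_l=\delta_{kl}$, and put $\LL=\sum_kF_k\otimes\ell_k$. We write $Z$ for $Z\otimes1$. Then
\begin{equation}\label{fock}
\LL^*Z\LL=\sum_kF_kZF_k=\E[\Xi Z\Xi]=:\cS[Z].
\end{equation}
The next result is the combination of \cite[Theorem 2.1]{BBvH} and \cite[Theorem 2.6]{BvH}.

\begin{theorem}\label{free}
Let $Z$ be any nonrandom Hermitian matrix and $u\ge0$. With probability at least $1-(d+1)e^{-u}$, every eigenvalue of $Z+\Xi$ lies within
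\[
C_0\big(\sqrt{v\varsigma}\,(\log d)^{3/4}+v\sqrt u+\varrho^{1/3}\varsigma^{2/3}u^{2/3}+\varrho u\big)
\]
of the spectrum of $Z+\LL+\LL^*$.
\end{theorem}

We deduce exact separation for small entries and an arbitrary, possibly unbounded, signal.

\begin{proposition}\label{bounded}
Let $C=C_N$ be nonrandom $n\times N$ matrices with $\mu_{CC^*}\to\nu$. Let $W=W_N$ have independent centered entries with $|W_{ij}|\le\kappa(\log N)^{-3}$ and $\E|W_{ij}|^2\le\kappa/N$, for a constant $\kappa$. Suppose that the sum of $\big|\E|W_{ij}|^2-\sigma^2/N\big|$ along a line tends to zero, uniformly over lines. Let $a,b$ be as in Theorem \ref{eff}. For large $N$, with probability at least $1-N^{-2}$,
\[
\NN(C+W,b)\le\NN(C,\omega(a)),\qquad\NN(C,\omega(b))\le\NN(C+W,a).
\]
\end{proposition}

\begin{proof}
Fix $s\in]\sqrt a,\sqrt b[$ and $y=\omega(s^2)$. Choose $\eta>0$ such that $[y-\eta,y+\eta]\subset]\omega(a),\omega(b)[$ and $\sqrt{2\eta}<\min(s-\sqrt a,\sqrt b-s)$. Replace by $y+\eta$ each eigenvalue of $CC^*$ in $]y-\eta,y+\eta[$, keeping the singular vectors of $C$. Only $o(N)$ eigenvalues are affected, $C$ moves by at most $\sqrt{2\eta}$ in norm, and the counts at $\omega(a)$ and $\omega(b)$ do not change. By Weyl's inequality, we may therefore assume that $y$ is at distance at least $\eta$ from the spectrum of $CC^*$, and it suffices to prove
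\begin{equation}\label{goal}
\NN(C+W,s^2)=\NN(C,y).
\end{equation}

\emph{Step 1: the Dyson equation.} Put
\[
w_2=s(1-\sigma^2cg_\mu(s^2)),\qquad w_1=w_2-\frac{\sigma^2(1-c)}s,\qquad w=\diag(w_1I_n,w_2I_N).
\]
Then $w_2>0$ and $w_1w_2=y$. The derivatives in $s$ satisfy
\[
w_1'\ge w_2'=1+\sigma^2c\int\frac{s^2+t}{(s^2-t)^2}\,d\mu(t)\ge1.
\]
By \eqref{sub}, $w_2g_\nu(y)=sg_\mu(s^2)$. Together with $sw_1+\sigma^2(1-c)=sw_2$, this gives
\begin{equation}\label{dyson}
w_1-s=-\sigma^2\Big(cw_1g_\nu(y)+\frac{1-c}{w_2}\Big),\qquad w_2-s=-\sigma^2cw_2g_\nu(y).
\end{equation}
The Schur complement of $-w_2I_N$ in $H(C)-w$ is $(CC^*-y)/w_2$. Hence
\begin{equation}\label{start}
n_+(H(C)-w)=\NN(C,y),
\end{equation}
and, with $P=(CC^*-y)^{-1}$,
\[
G:=(H(C)-w)^{-1}=\begin{pmatrix}w_2P&PC\\C^*P&(C^*PC-1)/w_2\end{pmatrix}.
\]
The norm of $G$ is bounded in terms of $y,\eta,w_2$ alone. The eigenvalues of its last block are the numbers $w_1/(\lambda_i(CC^*)-y)$, and $-1/w_2$ with multiplicity $N-n$.

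For a block matrix $Z$, set $\cS_0[Z]=\frac{\sigma^2}N\diag((\Tr Z_{22})I_n,(\Tr Z_{11})I_N)$. The two values on the diagonal of $\cS_0[G]$ are the right-hand sides of \eqref{dyson}, with $c_N$ and $g_{\mu_{CC^*}}$ in place of $c$ and $g_\nu$. Now $g_{\mu_{CC^*}}$ and its derivative converge at $y$ to $g_\nu$ and its derivative. Also, \eqref{dyson} is an identity in $s$, and $G'=GDG$ with $D=w'$. Therefore, in norm,
\begin{equation}\label{approx}
\cS_0[G]=w-s+o(1),\qquad\cS_0[GDG]=D-1+o(1).
\end{equation}

Take $\Xi=H(W)$ in \eqref{fock}. The diagonal blocks of $\cS[Z]$ are diagonal matrices, with entries $\sum_j\E|W_{ij}|^2(Z_{22})_{jj}$ and $\sum_i\E|W_{ij}|^2(Z_{11})_{ii}$. The upper right block has entries $\E[W_{ij}^2](Z_{21})_{ji}$, so its Hilbert--Schmidt norm is at most $\kappa N^{-1/2}\|Z\|$, and the same holds for the lower left block. Thus $\|\cS[Z]-\cS_0[Z]\|=o(1)\|Z\|$, and \eqref{approx} holds for $\cS$ as well.

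\emph{Step 2: interpolation.} By \eqref{fock} and \eqref{approx},
\[
\|D^{1/2}G\LL D^{-1/2}\|^2=\|D^{-1/2}\cS[GDG]D^{-1/2}\|\longrightarrow1-1/w_1'<1.
\]
So $1+tG\LL$ has a uniformly bounded inverse, for $t\in[0,1]$ and large $N$. Put $Z_t=H(C)-w+t^2(w-s)$. Then
\[
(1+tG\LL)^*G^{-1}(1+tG\LL)=G^{-1}+t(\LL+\LL^*)+t^2\cS[G]=Z_t+t(\LL+\LL^*)+o(1).
\]
Consequently there is $\gamma>0$ such that, for large $N$ and all $t\in[0,1]$, the spectrum of $Z_t+t(\LL+\LL^*)$ avoids $[-\gamma,\gamma]$.

For $\Xi=tH(W)$ we have $\varsigma^2\le\kappa$, $v^2\le2\kappa/N$ and $\varrho\le\kappa(\log N)^{-3}$. With $u=5\log N$, the error in Theorem \ref{free} is $O((\log N)^{-1/3})$. Apply that theorem to $H(W)$, and to $Z_t+tH(W)$ for $t$ in a fixed, sufficiently fine grid. With probability at least $1-N^{-2}$, we get $\|W\|\le2\sqrt\kappa+1$, and $Z_t+tH(W)$ has no eigenvalue in $[-\gamma/2,\gamma/2]$ at the points of the grid. This matrix is then invertible for every $t\in[0,1]$, so its number of positive eigenvalues is constant. It equals $H(C)-w$ at $t=0$ and $H(C+W)-s$ at $t=1$. Now \eqref{start} gives \eqref{goal}.
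\end{proof}

\subsection{Proof of Theorem \ref{eff}}

\emph{Part A).} The entries of $B_N$ are independent and centered, and (H1) gives
\begin{equation}\label{vN}
v_N:=N\max_{i,j}\E|(B_N)_{ij}|^2\longrightarrow0.
\end{equation}
Let $\Sigma_N=\sum_{i,j}\min(|(B_N)_{ij}|^2,1)$, so that $\E\Sigma_N\le v_NN$. The mean number of large entries in a line is at most $(\log N)^6$. Let $\mathcal A_N$ be the event that $\Sigma_N\le6v_NN+\sqrt N$ and that no line has more than $\sqrt N$ large entries. By Chernoff's bound, $\sum_N\PP(\mathcal A_N^c)<\infty$.

Condition on the positions and values of the large entries, and consider any sequence of such configurations belonging to $\mathcal A_N$. The entries of $B_N$ of modulus larger than one form a matrix of rank at most $\Sigma_N=o(N)$. The others form a matrix of squared Hilbert--Schmidt norm at most $\Sigma_N$. Hence $C=A_N+B_N$ satisfies $\mu_{CC^*}\to\nu$.

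Conditionally, $W=Y_N-C$ has independent centered entries, bounded by $2\sigma(\log N)^{-3}$. They vanish at the positions of the large entries. Elsewhere their variances are $(\sigma^2+o(1))/N$, uniformly by (H1). So Proposition \ref{bounded} applies. Since the sequence of configurations was arbitrary, the conditional probability that \eqref{two} fails is at most $N^{-2}$ throughout $\mathcal A_N$, for large $N$. The Borel--Cantelli lemma concludes.

\medskip
\emph{Part B).} Let $T$ run through the powers of two, and consider $T/2<N\le T$. Put $K=\sqrt{T/2}/(\log T)^3\le K_N$ and $p_{ij}=\PP(|X_{ij}|>K)$ for $i,j\le T$. Then $p_{ij}\le K^{-2}$, and $\sum p_{ij}=O((\log T)^{12})$ by \eqref{four}. As $|\bar x_{ij}|\le2\sqrt{p_{ij}}$, the entries of $B_N$ that do not come from large entries have a negligible Hilbert--Schmidt norm.

The probability that some entry exceeding $K$ shares its row with a second one and its column with a third one is at most $K^{-2}(\sum p_{ij})^2$. This is summable in $T$. So, almost surely for large $T$, the bipartite graph of these entries is a disjoint union of stars. A matrix supported on such a graph has operator norm equal to the largest Euclidean norm of its lines.

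By \eqref{four}, almost surely for large $T$, no entry with $i,j\le T$ exceeds $\sqrt T$. Set $\zeta_{ij}=T^{-1}|X_{ij}|^2\1_{K<|X_{ij}|\le\sqrt T}\in[0,1]$. It remains to show that the largest line sum of the $\zeta_{ij}$ tends to zero. The means of these sums tend to zero uniformly, by (H1). Along a line, $(\sum\E\zeta_{ij}^2)^2\le\sum\E\zeta_{ij}\sum\E\zeta_{ij}^3$, so the fourth central moment of the line sum is $O(\sum\E\zeta_{ij}^3)$. Finally, \eqref{four} gives
\[
\sum_{i,j\le T}\E\zeta_{ij}^3=O\big(T^{-1}(1+\E\min(|\chi|,\sqrt T)^6)\big),
\]
which is summable over the powers of two because $\E|\chi|^4<\infty$. Thus $\|B_N\|\to0$ almost surely. The last claim follows from A), applied to an interval inside $]a,b[$, and from Weyl's inequality. \qed

\section{Exact separation with respect to $A_N$}\label{secmain}

From now on the $X_{ij}$ are i.i.d.\ copies of $\xi$, $a_*=\sup_N\|A_N\|<\infty$, and $U$ is a gap. By Theorem \ref{eff}, exact separation holds on $U$ if and only if
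\begin{equation}\label{red}
\PP\big[\NN(A_N+B_N,y)=i_N\big]\to1\quad\text{for every }y\in\Omega.
\end{equation}
The points $y\le0$ of $\omega(U)$ need no checking: the count equals $n$ for $y<0$, and it is monotone in $y$.

\subsection{Sufficient conditions}

For sets $I$ of rows and $J$ of columns, let $B_N^{I,J}$ agree with $B_N$ on $I\times J$ and vanish elsewhere. Set
\[
\rho_N(m)=\min_{|I|=|J|=m}\|B_N-B_N^{I,J}\|.
\]
If $B_N=B'+B''$, where $B''$ is supported in at most $m$ rows and at most $m$ columns, then $\rho_N(m)\le2\|B'\|$.

\begin{lemma}\label{suff}
Suppose that for every $\delta>0$ there is an admissible sequence $(m_N)$ with $\limsup_N\PP(\rho_N(m_N)>\delta)\le\delta$. Then exact separation holds on $U$.
\end{lemma}

\begin{proof}
Choose $(I,J)$ uniformly among the minimizers in $\rho_N(m_N)$. The law of $B_N$ is invariant under permutations of the rows and of the columns, so each of $I$ and $J$ is uniformly distributed. The matrix $A_N+B_N^{I,J}$ has the same columns as $A_N$ outside $J$, and the same rows outside $I$. By interlacing, $\NN(A_N+B_N^{I,J},y)$ is at least $i_N$ if $J$ is not critical at $y$, and at most $i_N$ if $I$ is not critical at $y$.

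Given $y\in\Omega$, apply this at two points $y_1<y<y_2$ of $\Omega$. If $\delta$ is smaller than $\sqrt y-\sqrt{y_1}$ and $\sqrt{y_2}-\sqrt y$, Weyl's inequality gives $\NN(A_N+B_N,y)=i_N$ with probability at least $1-\delta-o(1)$. Letting $\delta\to0$ proves \eqref{red}.
\end{proof}

\begin{lemma}\label{block}
\begin{itemize}
\item[(i)] There is a sequence $m_N=o(N)$ such that $\rho_N(m_N)\to0$ almost surely.
\item[(ii)] Suppose $\E|\xi|^p<\infty$ for some $p>2$. For every $\delta>0$ there is $t>0$ such that $m_N=\lfloor Nq_N(t)/\delta\rfloor$ satisfies $\limsup_N\PP(\rho_N(m_N)>\delta)\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use \cite[Theorem 1.1]{RV}. Consider an $N\times N$ matrix with i.i.d.\ real centered entries of variance $v/N$, and let $0<\eps\le1/6$. With probability at least $1-7e^{-\eps N/12}$, one can set an $\eps N\times\eps N$ submatrix to zero so that the norm becomes at most $C_0\sqrt{v/\eps}\log(1/\eps)$.

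Extend $B_N$ to an $N\times N$ matrix with i.i.d.\ entries. Apply the result to its real and imaginary parts, with $\eps_N=\max(v_N^{1/2},N^{-1/2})$ and $v_N$ as in \eqref{vN}. The norm bound tends to zero and the exceptional probabilities are summable. So $m_N=2\lceil\eps_NN\rceil$ works.

(ii) We have $|\bar x_{ij}|=O(K_N^{1-p})=o(N^{-1/2})$, so the entries of $B_N$ that do not come from large entries have a negligible Hilbert--Schmidt norm. Since $N\PP(|\xi|>K_N)$ decays as a power of $N$, there is $k_0$ such that w.h.p.\ no line has more than $k_0$ large entries. Those with $|X_{ij}|\le t\sqrt N$ then contribute a matrix of norm at most $k_0\sigma t$. Take $t=\delta/(4k_0\sigma)$. By Markov's inequality, the number of remaining entries exceeds $m_N$ with probability at most $\delta$.
\end{proof}

\subsection{A necessary condition}

The next proposition uses no assumption on $\xi$ beyond its finite variance.

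\begin{proposition}\label{nec}
Let $y_0\in\Omega$. There is $L>0$, not depending on the law of $\xi$, with the following property. Suppose that exact separation holds on $U$, and put $m_N=\lceil cNq_N(L)/4\rceil$. Along any subsequence on which $Nq_N(L)$ is bounded away from zero, a uniform set of $m_N$ rows, or of $m_N$ columns, is w.h.p.\ not critical at $y_0$.
\end{proposition}

\begin{proof}
We work along such a subsequence and write $A=A_N$, $B=B_N$. Finite variance gives $q_N(L)\to0$, so $1\le m_N=o(N)$. Let $r_0=\sqrt{y_0}$, and choose $\eta\in]0,r_0/4[$ with $[(r_0-4\eta)^2,(r_0+4\eta)^2]\subset\Omega$.

Call a matrix \emph{$l$-separated} if $i_N$ of its singular values are larger than $r_0+l\eta$ and the others are smaller than $r_0-l\eta$. The matrix $A$ is $4$-separated, and by \eqref{red} so is $A+B$, w.h.p. For $|r-r_0|\le2\eta$, the matrix $R(r)=(H(A)-r)^{-1}$ is uniformly bounded. Its diagonal blocks are $rP(r^2)$ and $rQ(r^2)$, and
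\begin{equation}\label{mono}
R'(r)=R(r)^2\ge\theta:=(a_*+r_0+2\eta)^{-2}.
\end{equation}
Set $L=1/(\sigma\theta\eta)$. Call an entry of $B$ \emph{huge} if its modulus exceeds $\sigma L$. For large $N$, this has probability $\pi=q_N(L)/N\le1/2$.

We explore $B$ as follows. Visit the $nN$ positions in a uniformly random order, independent of $B$. Skip a position if it shares a line with a position that has already been selected. Otherwise, test whether its entry is huge. If it is, select the position and read the entry. Let $\mathcal F_t$ be generated by the order and by the outcomes of the first $t$ visits. Let $\mathbf m$ be the total number of selected positions, and let $C_k$ be $A$ plus the first $k$ selected entries.

\medskip
\emph{Step 1: w.h.p.\ all the matrices $C_k$, $k\le\mathbf m$, are $2$-separated.}

Let $\tau$ be the first visit after which the current matrix is not $2$-separated, with $\tau=\infty$ if there is none. On $\{\tau<\infty\}$, let $(i,j)$ be the position selected at this visit and $C$ the current matrix just before it. Let $\Delta$ be the matrix whose only nonzero entry is $B_{ij}$, at $(i,j)$. Define $Z$ by
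\[
A+B=C+\Delta+Z.
\]
The claims (a)--(c) below hold on $\{\tau<\infty\}$, outside an event of vanishing probability.

\smallskip
(a) \emph{$C+Z$ is $3$-separated.} Let $b'$ be an independent variable with the law of $B_{11}$ conditioned not to be huge. Let $B'$ be $B$ with its entry $(i,j)$ replaced by $b'$. Put $p_t=\PP(\tau=t\mid\mathcal F_{t-1})$.

Condition on $\mathcal F_{t-1}$, with $p_t>0$. The entry tested at the $t$-th visit has its original law and is independent of the other entries. The event $\{\tau=t\}$ depends only on this entry, and $B'$ does not use it. Hence, for any $f\ge0$,
\[
\E[f(B')\1_{\tau=t}]\le(1-\pi)^{-1}\E[f(B)p_t].
\]
Moreover,
\[
\E\Big(\sum_tp_t\Big)^2\le2\,\E\sum_tp_t\,\E\Big[\sum_{u\ge t}p_u\,\Big|\,\mathcal F_{t-1}\Big]\le2\,\E\sum_tp_t\le2.
\]
Let $f(B)$ be the indicator that $A+B$ is not $4$-separated. Summing over $t$ and using the Cauchy--Schwarz inequality gives $\E[f(B')\1_{\tau<\infty}]\le2\sqrt{2\E f(B)}\to0$. Since $\|A+B'-(C+Z)\|=|b'|\to0$ in probability, (a) follows.

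\smallskip
(b) \emph{$\|H(Z)\psi\|\to0$ in probability for any $\mathcal F_\tau$-measurable bounded vector $\psi$.} Given $\mathcal F_\tau$, the entries of $Z$ are independent. Each is zero, or has the law of $b'$, or has the law of $B_{11}$. Since $\E B_{11}=0$, \eqref{vN} shows that their second moments are at most $2v_N/N$ and that their means have modulus at most $2v_N/(\sigma LN)$. Therefore
\[
\E[\|H(Z)\psi\|^2\mid\mathcal F_\tau]\le\big(2v_N+(2v_N/\sigma L)^2\big)\|\psi\|^2.
\]

\smallskip
(c) \emph{$C+\Delta$ is $2$-separated.} Suppose $H(C+\Delta)$ has an eigenvalue in $[r_0-2\eta,r_0+2\eta]$. By (b), applied to a corresponding unit eigenvector, $H(A+B)$ has an eigenvalue in $[r_0-3\eta,r_0+3\eta]$. This has vanishing probability, so we discard this case. With $T=H(C)-r_0$, the matrices
\[
G_0=T^{-1},\qquad G_1=(T+H(\Delta))^{-1},\qquad G_2=(T+H(Z))^{-1}
\]
then have norms at most $1/(2\eta)$.

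Write $H(\Delta)=VhV^*$, where $V$ is the coordinate injection for row $i$ and column $j$, so that $n_-(h)=1$. Put $\Gamma=h^{-1}+V^*G_0V$ and $\tilde\Gamma=h^{-1}+V^*G_2V$. Lemma \ref{inertia} gives
\[
\Gamma^{-1}=V^*T(G_0-G_1)TV.
\]
The matrix $C-A$ has no nonzero entry in row $i$ or column $j$, so $\|TV\|\le a_*+r_0$. Hence $\Gamma^{-1}$ is bounded. On the other hand, $\Gamma-\tilde\Gamma=V^*G_2H(Z)G_0V\to0$ by (b). So $n_-(\Gamma)=n_-(\tilde\Gamma)$.

Both $C+Z$ and $C+Z+\Delta=A+B$ are $3$-separated, so $n_-(\tilde\Gamma)=1$ by \eqref{in2}. Using \eqref{in2} again, $\NN(C+\Delta,y_0)=\NN(C,y_0)=i_N$. This proves (c).

\smallskip
As (c) contradicts the definition of $\tau$, we conclude that $\PP(\tau<\infty)\to0$.

\medskip
\emph{Step 2: a property of the signal.}

List the rows of the selected positions in their order of selection, followed by the other rows in uniformly random order. Do the same for the columns. By permutation invariance, these two orderings are uniform, and they are independent of each other and of $\mathbf m$. Let $I_k$ and $J_k$ be the first $k$ rows and the first $k$ columns, and let $S_k=I_k\cup J_k$.

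For $k\le\mathbf m$, the matrix $H(C_k-A)$ is supported on $S_k$. Its restriction $h_k$ has $k$ eigenvalues of each sign, and $\|h_k^{-1}\|<1/(\sigma L)=\theta\eta$. If $C_k$ is $2$-separated, Lemma \ref{inertia} shows that $h_k^{-1}+R(r_0\pm2\eta)[S_k]$ has $k$ eigenvalues of each sign. For $|r-r_0|\le\eta$, \eqref{mono} gives
\[
h_k^{-1}+R(r_0-2\eta)[S_k]\le R(r)[S_k]\le h_k^{-1}+R(r_0+2\eta)[S_k].
\]
So $R(r)[S_k]$ has $k$ eigenvalues of each sign as well.

A huge entry that is the only huge entry of its row and of its column is always selected. The number of such entries has mean $(1-o(1))\lambda$ and second moment at most $\lambda+\lambda^2$, where $\lambda=c_NNq_N(L)$. By the Paley--Zygmund inequality, $\PP(\mathbf m\ge m_N)$ is bounded away from zero. Since $\mathbf m$ is independent of the orderings, Step 1 implies that w.h.p.
\begin{equation}\label{star}
n_+(R(r)[S_k])=n_-(R(r)[S_k])=k\quad\text{for all }k\le m_N,\ |r-r_0|\le\eta.
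\end{equation}

\medskip
\emph{Step 3: the signs of typical diagonal entries.}

Let $\phi(r)=R(r)[I_1]$ and $\varphi(r)=R(r)[J_1]$. These two random functions are bounded and independent. We claim that w.h.p.
\begin{equation}\label{signs}
\phi(r_0)>0>\varphi(r_0).
\end{equation}
The off-diagonal entry of $R(r)[S_1]$ has mean square $O(1/N)$. By \eqref{star}, the positive part of $\phi(r)\varphi(r)$ thus tends to zero in probability, for each $r$ with $|r-r_0|\le\eta$. Also, $\E\varphi(r_0)\le c_N\E\phi(r_0)$ by \eqref{trace}.

Suppose that $\PP(\varphi(r_0)\ge0)$ is bounded away from zero along a subsequence. On this event $\varphi(r_0+\eta)\ge\theta\eta$, by \eqref{mono}. Independence forces $\phi(r_0+\eta)\le\theta\eta/2$ w.h.p., hence $\phi(r_0)\le-\theta\eta/2$ w.h.p. This in turn forces $\liminf\E\varphi(r_0)\ge0$, which contradicts $\E\varphi(r_0)\le c_N\E\phi(r_0)$.

If instead $\PP(\phi(r_0)\le0)$ is bounded away from zero along a subsequence, the same argument at $r_0-\eta$ gives $\varphi(r_0)\ge\theta\eta/2$ w.h.p.\ and $\limsup\E\phi(r_0)\le0$. This is the same contradiction, and \eqref{signs} is proved.

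\medskip
\emph{Step 4: rows and columns cannot compensate each other.}

Let $\tau_1$ be the first $k$ such that $R(r_0)[I_k]$ is not positive definite. Let $\tau_2$ be the first $k$ such that $R(r_0)[J_k]$ is not negative definite. By \eqref{char}, it suffices to show that $\min(\tau_1,\tau_2)>m_N$ w.h.p.

Condition on an ordering of the rows for which $k:=\tau_1\le m_N$. It determines a unit vector $\psi$, supported on $I_k$, with $\psi^*R(r_0)\psi\le0$. The columns are still uniformly ordered. Let $j$ be the $k$-th one, so that $R(r_0)_{jj}<0$ w.h.p.\ by \eqref{signs}. Consider the compression of $R(r_0-\eta)$ to
\[
\C\psi\oplus\C^{J_{k-1}}\oplus\C e_j.
\]
If $\tau_2\ge k$ and $R(r_0)_{jj}<0$, its three diagonal blocks are at most $-\theta\eta$, by \eqref{mono}. Its off-diagonal blocks have mean squared norms $O(m_N/N)=o(1)$. Indeed, $R(r_0-\eta)\psi$ and $R(r_0-\eta)e_j$ are bounded vectors, and each given column lies in $J_k$, or in $J_{k-1}$ given $j$, with probability at most $m_N/(N-1)$.

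So on $\{\tau_1\le\min(\tau_2,m_N)\}$, outside an event of vanishing probability, $R(r_0-\eta)[S_k]$ has at least $k+1$ negative eigenvalues. By \eqref{star}, $\PP(\tau_1\le\min(\tau_2,m_N))\to0$. The event $\{\tau_2\le\min(\tau_1,m_N)\}$ is handled in the same way: one conditions on the columns and finds $k+1$ positive eigenvalues of $R(r_0+\eta)[S_k]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Part C).} For assertion 1, take $L$ from Proposition \ref{nec}. Along a subsequence on which $Nq_N(L)\to0$, we have $\beta_{N,k}(y)q_N(L)^k\le2Nq_N(L)\to0$. Along one on which $Nq_N(L)$ is bounded away from zero, the conclusion follows from Proposition \ref{nec} and Lemma \ref{count}(i).

For assertion 2, the sequences of Lemma \ref{block}(ii) are at most $N^{1-\theta}$ for some $\theta>0$, so they are admissible by Lemma \ref{count}(ii). Lemma \ref{suff} applies. Finally, for a doubling tail, $q_N(t)$ and $q_N(1)$ are comparable for every fixed $t$.

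\medskip
\emph{The conditions in A) and B) are equivalent for $p>2$.} The bound in B) implies that every $m_N=o(N^{2-p/2})$ is admissible, by Lemma \ref{count}(ii). Conversely, suppose that $\beta=\beta_{N,k}(y)$ satisfies $\beta N^{-k(p-2)/2}\to\infty$ along a subsequence. Take $m_N=\lceil N\beta^{-1/k}\rceil$ on this subsequence and $m_N=0$ elsewhere. Since $N\beta^{-1/k}\ge1/2$, we have $m_N=o(N^{2-p/2})$. But $\beta(m_N/N)^k\ge1$ on the subsequence, so $(m_N)$ is not admissible, by Lemma \ref{count}(i).

\medskip
\emph{Part A).} For $p=2$, sufficiency follows from Lemmas \ref{block}(i) and \ref{suff}. For $p>2$, it follows from the bound in B) and from C)\,2, because $q_N(t)=o(N^{1-p/2})$.

For necessity, let $m_N=o(N^{2-p/2})$ be a sequence that is not admissible. There are $y_0\in\Omega$ and a subsequence $(N_l)$ along which a uniform set of $m_{N_l}$ rows, or of $m_{N_l}$ columns, is critical at $y_0$ with probability bounded away from zero. In particular $m_{N_l}\ge1$. Take $L$ from Proposition \ref{nec}, and put
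\[
t_l=2L\sqrt{N_l},\qquad \pi_l=\frac{4m_{N_l}}{cN_l^2}.
\]
Then $\pi_lt_l^p\to0$. Passing to a further subsequence, we may assume that $t_l\ge1$ and $\sum_l\pi_lt_l^p\le1/2$. Let $\xi$ be symmetric, with $|\xi|=t_l$ with probability $\pi_l$, and with $|\xi|$ otherwise equal to the constant that makes $\E\xi^2=1$. Then $\E|\xi|^p<\infty$ and $cN_lq_{N_l}(L)/4\ge m_{N_l}$. Since supersets of critical sets are critical, the conclusion of Proposition \ref{nec} fails. So exact separation does not hold for this $\xi$. \qed

\section{Application to particular signals}\label{appl}

By monotonicity of the tail, for any $L>0$ and $p\ge2$,
\begin{equation}\label{tail}
N^{p/2-1}q_N(L)\to0\iff t^p\,\PP(|\xi|>t)\to0.
\end{equation}
For $p>2$, this condition implies that $\xi$ has a finite moment of order larger than two.

\subsection{Proof of Corollary \ref{cor}}

For $y\in\Omega$, \eqref{trace} gives
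\begin{equation}\label{lim}
\frac1n\Tr P(y)\to-g_\nu(y),\qquad\frac1N\Tr Q(y)\to-cg_\nu(y)-\frac{1-c}y.
\end{equation}

\emph{Assertion 1.} If $t^4\PP(|\xi|>t)\to0$, then exact separation holds for any signal, by \eqref{tail}, the bound $\beta_{N,k}\le2N$ and Theorem \ref{main}\,C)\,2. Suppose now that exact separation holds and that this tail condition fails. By \eqref{tail} and Theorem \ref{main}\,C)\,1, for each $y\in\Omega$ there is a subsequence along which $\beta_{N,1}(y)=o(N)$.

If $A_N$ is diagonal, this is impossible. Indeed $P(y)_{ii}=Q(y)_{ii}$ for $i\le n$, so row $i$ or column $i$ is critical, and $\beta_{N,1}(y)\ge n$.

In general, all but $o(N)$ diagonal entries of $P(y)$ are nonnegative along the subsequence, and all but $o(N)$ diagonal entries of $Q(y)$ are negative. By \eqref{lim},
\[
g_\nu(y)\le0\le cg_\nu(y)+(1-c)/y\qquad(y\in\Omega).
\]
Both functions are strictly decreasing on the open interval $\Omega$, so the inequalities are strict. Hence $\Omega\subset\mathcal W$.

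\medskip
\emph{Assertion 3.} Let $T$ be a Hermitian $d\times d$ matrix of bounded norm, $O$ a Haar unitary matrix and $\eps>0$. By concentration on the sphere and a $1/4$-net argument, for each set $I$ of size $m$,
\[
\PP\big(\|(OTO^*)[I]-d^{-1}\Tr T\|>\eps\big)\le2\cdot9^{2m}e^{-\kappa d},
\]
where $\kappa>0$ depends only on $\eps$ and on the norm bound. If $m=\lfloor\eps'd\rfloor$ with $\eps'$ small enough, the sum of these bounds over all $I$ is still exponentially small.

For $y\in\Omega\subset\mathcal W$, the first limit in \eqref{lim} is positive and the second is negative. By \eqref{char}, the signal $O_NA_NO_N'$ therefore has the following property, almost surely.
\begin{quote}
$(*)$\quad For each $y\in\Omega$ there is $\eps'>0$ such that, for large $N$, no set of size at most $\eps'N$ is critical at $y$.
\end{quote}
Here it is enough to treat rational $y$, since $P$ and $Q$ are monotone in $y$. Under $(*)$, Lemma \ref{block}(i) and the proof of Lemma \ref{suff} show that, for each $y\in\Omega$, almost surely $\NN(A_N+B_N,y)=i_N$ for large $N$. Theorem \ref{eff} concludes.

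\medskip
\emph{Assertion 2.} For $p=4$, make $A_N$ diagonal and use assertion 1. For $p=2$, the tail condition always holds, and we use assertion 3.

Let $2<p<4$ and $d_N=\lfloor N^{p/2-1}\rfloor$. By the singular value decomposition, $A_N$ can be brought to the block diagonal form $\diag(D_N,A_N')$, with $D_N$ diagonal of size $d_N\times d_N$. Since $d_N=o(N)$, the limits \eqref{lim} also hold for $A_N'$, which can therefore be rotated so as to satisfy $(*)$. For fixed $k,y$ and large $N$, every critical set of size $k$ then contains a line of $D_N$. As in the diagonal case, each diagonal entry of $D_N$ provides a critical row or a critical column. Hence
\[
\beta_{N,1}(y)\ge d_N,\qquad\beta_{N,k}(y)\le2d_N,
\]
and the claim follows from Theorem \ref{main}\,C) and \eqref{tail}. \qed

\subsection{Examples}\label{examples}

\paragraph{A gap between two components of the bulk.}
Let $c<1$ and $\sigma^2c(4+\sigma^2(1-c))<1$. Let the eigenvalues of $A_NA_N^*$ be $1$ and $3$, in asymptotically equal proportions. Then $g_\nu(2)=0$, $g_\nu'(2)=-1$ and $\Phi'(2)>0$. For small $\eps$, the interval $U=\Phi(]2,2+\eps[)$ is a gap with $\Omega\subset\mathcal W$ and $i_N\sim n/2$. By Corollary \ref{cor}, the moment that it requires can be any $p\in[2,4]$, depending on the singular vectors.

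\paragraph{The exponents $2+2/k$.}
Fix an integer $\ell\ge2$ and let $n=\lfloor N/\ell\rfloor$. Let the $i$-th row of $A_N$ have ones in the $i$-th group of $\ell$ consecutive columns, and zeros elsewhere. Then $A_NA_N^*=\ell I_n$. Let $1\le k\le\ell$, and let $U$ be a gap with $\omega(U)\subset]\ell-k,\ell-k+1[$. Such gaps exist when $\sigma$ is small.

No set of rows is critical, and a set of columns is critical exactly when it contains at least $k$ columns of one group. So $\beta_{N,j}=0$ for $j<k$, and $\beta_{N,k}\ge n$. By Theorem \ref{main}\,C) and \eqref{tail}, exact separation holds on $U$ if and only if
\[
t^{2+2/k}\,\PP(|\xi|>t)\to0.
\]

\paragraph{At $p=2$, critical sets of bounded size do not suffice.}
Let $d=\lfloor\sqrt{\log N}\rfloor$, and let $F_d$ be the unitary Fourier matrix. Let $A_N$ be block diagonal, with $\lfloor N/2d\rfloor$ copies of the $d\times2d$ matrix $2^{-1/2}(I_d\ \ F_d)$, completed by zero columns. Then $A_NA_N^*=I_n$ and $c=1/2$. For small $\sigma$, there is a gap $U$ with $\omega(U)\subset]0,1/2[$.

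No set of rows is critical. Any $k$ columns of $A_N$ form a matrix of squared norm at most $\frac12(1+k/\sqrt d)$. Hence $\beta_{N,k}(y)=0$ for every fixed $k$ and $y\in\Omega$, when $N$ is large. However, the $2d$ columns of any block form a critical set.

Suppose that $\PP(|\xi|>t)$ is of order $t^{-2}(\log t)^{-2}$. Then $m_N$ in Proposition \ref{nec} is of order $N/(\log N)^2$, and $\lfloor N/2d\rfloor(m_N/eN)^{2d}\to\infty$. Lemma \ref{count}(i), applied with $k=2d$, shows that a uniform set of $m_N$ columns is critical w.h.p. By Proposition \ref{nec}, exact separation fails on $U$.

\end{document}
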